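# The central limit problem for non-increasing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws for the centered and rescaled absorption time of a non-increasing Markov chain on the integers. We assume only that this time increases stochastically with the starting point and that the scale tends to infinity. Exactly two families occur: exponential functionals of subordinators, and self-decomposable laws without positive jumps. For every law of the second family we give a necessary and sufficient condition for convergence. In particular, the standardized absorption time is asymptotically normal if and only if a Lindeberg condition holds. As applications, we treat the boundary case $\gamma=0$ of a theorem of Haas and Miermont, and the number of collisions in $\Lambda$-coalescents under slow variation.

**Keywords:** absorption time; domain of attraction; exponential functional; $\Lambda$-coalescents; Lindeberg condition; self-decomposable law

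## 1. Introduction and main results

Let a Markov chain move downwards on $\mathbb Z_+=\{0,1,2,\dots\}$ until it is absorbed at $0$, and let $A_n$ be the number of steps it takes from $n$. The number of collisions in a coalescent, the number of blocks of a regenerative composition and the depth of a leaf in a Markov branching tree all have this form. Haas and Miermont [17] treated such quantities together, when macroscopic jumps have probability of order $n^{-\gamma}$ with $\gamma>0$. They proved that $A_n$, rescaled and not centered, converges to an exponential functional of a subordinator. Their theorem was later extended to non-monotone chains [5] and to multi-type chains [18].

Outside this regime, $A_n$ often obeys a law of large numbers, and one asks about its fluctuations. Normal and stable limits have been found in particular models [1, 4, 14, 16, 20, 21]. They have also been found for chains whose steps, or logarithmic steps, approach those of a random walk fast enough [2, 24, 27]. All these results are sufficient conditions. For sums of independent variables one knows much more, namely which limit laws are possible and exactly when each one occurs.

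We develop such a theory for absorption times, with no regular variation, stationarity or rate of convergence assumed. Theorem 1 lists all possible limit laws. Besides those found in [17] there is exactly one other family, and Theorem 2 describes its domains of attraction. Theorem 3 is a Lindeberg–Feller theorem. Unlike the martingale central limit theorem [19], it has no hypothesis on conditional variances.

Our only structural assumption is a monotonicity property, which is automatic in sampling consistent models. A similar assumption was used for leader election algorithms in [22]. Theorem 1 is in the spirit of the converse theorems of Darling and Kac [10] on occupation times and of Balkema and de Haan [3] on residual lifetimes.

**Notation.** The symbol $\Rightarrow$ denotes convergence in distribution, and $d$ is the Prokhorov distance between the laws of two variables. We write $c(j)$ for $c_j$ when the index is long. The positive constants $c,C$ may change from line to line.

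### 1.1. Limit laws

Let $(p_{n,k},\,0\le k\le n)$ be transition probabilities with $p_{n,n}<1$ for $n\ge1$. Let $X_n$ be the chain started from $n$, and $A_n=\inf\{k:X_n(k)=0\}$. Unless otherwise stated, we assume the following.

**Hypothesis (M).** For all $n$ and $t$, $\ \mathbb P(A_n>t)\le \mathbb P(A_{n+1}>t)$.

This holds in particular if the kernel is stochastically monotone, that is, if $\mathbb P(X_n(1)\le k)$ is non-increasing in $n$ for each $k$.

We recall the result of [17]. Let $p_n^*$ be the law of $X_n(1)/n$, and suppose that
$$a_n(1-x)\,p_n^*(dx)\longrightarrow\mu(dx)\quad\text{weakly on }[0,1],\tag{H}$$
where $\mu$ is finite and non-zero. Let $\xi$ be the subordinator, possibly killed, with Laplace exponent
$$\psi(\theta)=\int_{[0,1]}\frac{1-x^\theta}{1-x}\,\mu(dx).\tag{1}$$
Every subordinator arises in this way. If $(a_n)$ varies regularly with index $\gamma>0$, then $A_n/a_n\Rightarrow\int_0^\infty e^{-\gamma\xi_t}dt$, by Theorem 2 of [17].

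Consider the following two families of laws.

**(I)** The laws of $z+\int_0^\infty e^{-\xi_t}dt$, where $z\in\mathbb R$ and $\xi$ is a non-deterministic subordinator, possibly killed.

**(II)** The non-degenerate self-decomposable laws without positive jumps. These are the infinitely divisible laws with an arbitrary Gaussian part and Lévy measure $\mathbf 1_{\{y<0\}}\,k(|y|)|y|^{-1}dy$, where $k$ is non-increasing. Equivalently, they are the laws of $\int_0^\infty e^{-t}d\eta_t$, where $\eta$ is a non-deterministic Lévy process with no positive jumps and a finite logarithmic moment [26, Sections 15 and 17].

**Theorem 1.** *Assume (M), and suppose that*
$$\frac{A_n-b_n}{a_n}\Rightarrow Z,\tag{2}$$
*where $a_n\to\infty$, $b_n\in\mathbb R$ and $Z$ is non-degenerate. If the support of $Z$ is bounded below, its law belongs to (I). Otherwise it belongs to (II).*

The normal and stable limits in the literature belong to (II). The theorem explains why these stable limits are always totally skewed to the left. It also excludes, for instance, the Gumbel law and every symmetric law with unbounded support other than the normal law. The next result shows that the list is exact and that (M) cannot be dropped.

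**Proposition 1.** *(i) Every law in (I) or (II) is the limit in (2) for some stochastically monotone kernel.*

*(ii) Without (M), every law on $\mathbb R$ is the limit in (2) for some non-increasing chain, with $a_n\to\infty$.*

In case (II), the convergence of the single variable $A_n$ forces that of the whole trajectory.

**Proposition 2.** *Suppose that (2) holds with $Z$ in (II). Up to translating $Z$, one can choose $(a_n)$ and $(b_n)$ non-decreasing, with $a_0=b_0=0$, so that the following holds. Write $Z\overset d=\int_0^\infty e^{-s}d\eta_s$, and let $\tau_n(t)=\inf\{k:a(X_n(k))<e^{-t}a_n\}$. Then, in the Skorokhod topology,*
$$\Big(\frac{\tau_n(t)+b(X_n(\tau_n(t)))-b_n}{a_n},\ t\ge0\Big)\Rightarrow\Big(\int_0^te^{-s}d\eta_s,\ t\ge0\Big).$$

### 1.2. Domains of attraction

Let $Z$ be infinitely divisible, with Gaussian variance $s^2$ and Lévy measure $\Pi$ carried by $(-\infty,0)$. Translate $Z$ so that $\mathbb Ee^Z=1$. Let $\nu$ be the sum of $s^2\delta_1$ and the image of $(1-e^y)^2\Pi(dy)$ under $y\mapsto e^y$. The Lévy–Khintchine formula then reads, for $0<\theta<1$,
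$$\log\mathbb Ee^{\theta Z}=-\int\phi_\theta\,d\nu,\qquad \phi_\theta(x)=\frac{1-x^\theta+\theta(x-1)}{(1-x)^2}.\tag{3}$$
Such laws correspond one-to-one to finite measures $\nu$ on $(0,1]$. The function $\phi_\theta$ extends to a positive continuous function on $[0,2]$.

Now fix $n$ and $\lambda>0$, and put
$$\beta_j=\log\mathbb Ee^{\lambda A_j}\quad(j\le n).$$
When these numbers are finite, define
$$x_{j,k}=e^{\lambda+\beta_k-\beta_j},\qquad w_j=\sum_kp_{j,k}(1-x_{j,k})^2 .$$
Let $U_{n,j}$ be the expected number of visits of $X_n$ to $j\ge1$, and set
$$\nu_n=\sum_{j=1}^nU_{n,j}\sum_{k\le j}p_{j,k}(1-x_{j,k})^2\,\delta_{x_{j,k}},\qquad 
\varepsilon_n=\max_{i\le n}\ \sum_{1\le j\le i,\ \beta_j\ge\beta_i-1}U_{n,j}w_j .$$
Both $e^{\beta_j}$ and $U_{n,j}$ are obtained from the $p_{j,k}$ by triangular linear recursions.

**Theorem 2.** *Assume (M). Let $Z$ be in (II) with $\mathbb Ee^Z=1$, and let $\nu$ be as in (3). Let $a_n\to\infty$ and take $\lambda=1/a_n$. There exists $(b_n)$ such that (2) holds if and only if $\beta_n<\infty$ for large $n$ and*
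$$\nu_n\to\nu\ \text{ weakly on }[0,2],\qquad \varepsilon_n\to0.\tag{4}$$
*One can then take $b_n=a_n\beta_n$.*

The first condition in (4) is a second-order analogue of (H), averaged along the trajectory. The second plays the role of the infinitesimality condition for triangular arrays. We do not give a criterion for family (I), for which (H) is a sufficient condition.

In the normal case the criterion can be stated in terms of means. Put $m_n=\mathbb EA_n$, $\sigma_n^2=\operatorname{Var}A_n$ and
$$D_k=m(X_n(k-1))-m(X_n(k)),\qquad1\le k\le A_n .$$

**Theorem 3.** *Assume (M) and $\sigma_n\to\infty$. Then $(A_n-m_n)/\sigma_n\Rightarrow\mathcal N(0,1)$ if and only if, for every $\varepsilon>0$,*
$$\frac1{\sigma_n^2}\,\mathbb E\sum_{k\le A_n}D_k^2\,\mathbf 1_{\{D_k>\varepsilon\sigma_n\}}\longrightarrow0.\tag{5}$$

For example, (M) gives $m_j-m_{j-1}\le(1-p_{j,j})^{-1}$. So if the steps are bounded and $\sup_{j\ge1}p_{j,j}<1$, the central limit theorem holds as soon as $\sigma_n\to\infty$, however irregularly the kernel depends on the state.

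### 1.3. Organization of the paper

Section 2 states the applications, which are proved in Sections 5 and 6. Section 3 collects preliminary facts, and Section 4 proves the results above. The main step is Proposition 3. It shows that the law of $A_n$ is close to an explicit infinitely divisible law whenever the centered law of $A_j$ changes slowly with $j$. Hypothesis (M) is what forces this slow change, both under (4) and under (2) with a limit unbounded below.

## 2. Applications

### 2.1. The case $\gamma=0$

Slowly varying sequences $(a_n)$ are excluded in [17] and are left aside in [5]. They lead to a different kind of limit. Put $J_n=\log\big(n/(X_n(1)\vee1)\big)$.

**Theorem 4.** *Assume (M), and assume (H) with $(a_n)$ non-decreasing, unbounded and slowly varying. Suppose that*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\ a_n\,\mathbb E\big[J_n^2;\,J_n>R\big]=0,\tag{6}$$
*and that $\xi_1$ is non-degenerate and non-arithmetic. Then $\mathtt m=\mathbb E\xi_1$ and $\mathtt s^2=\operatorname{Var}\xi_1$ are finite, and*
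$$\sigma_n^2\sim\frac{\mathtt s^2}{\mathtt m^3}\sum_{j=1}^n\frac{a_j^2}j,\qquad\frac{A_n-m_n}{\sigma_n}\Rightarrow\mathcal N(0,1).$$

No speed of convergence is required in (H).

### 2.2. Collisions in $\Lambda$-coalescents

Let $\Lambda$ be a non-zero finite measure on $[0,1]$. In the $\Lambda$-coalescent [25], when $n$ blocks are present, any given $k\ge2$ of them merge at rate $\int x^{k-2}(1-x)^{n-k}\Lambda(dx)$. The number of collisions $A_n$ is the hitting time of $1$ by the jump chain of the number of blocks. Adding a last step from $1$ to $0$ puts it in our framework.

A collision in the restriction to $\{1,\dots,n\}$ is also a collision in the restriction to $\{1,\dots,n+1\}$, so (M) holds. Hence **Theorems 1–3 apply to every $\Lambda$.**

Let $h(u)=\int_{[u,1]}x^{-2}\Lambda(dx)$. The case of bounded $h$ is studied in [13, 14], and regular variation with index in $(-1,0)$ is covered by Theorem 4 of [17]. Between these lies the case where $h$ is slowly varying and unbounded. To our knowledge it had been treated only for beta$(2,b)$-coalescents [20].

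**Corollary 1.** *Suppose that $\Lambda(\{0\})=0$, that $h$ is unbounded and slowly varying at $0$, and that $\mathtt s^2=\int\log^2(1-x)\,x^{-2}\Lambda(dx)$ is finite. Put $\mathtt m=\int|\log(1-x)|\,x^{-2}\Lambda(dx)$. Then*
$$\frac{A_n-\mathbb EA_n}{\big(\mathtt s^2\,\mathtt m^{-3}\int_1^nh(1/u)^2\,u^{-1}du\big)^{1/2}}\Rightarrow\mathcal N(0,1).$$

### 2.3. Regenerative compositions and trees

Deleting a ball cannot increase the number of blocks of a composition, and deleting a leaf cannot increase the depth of another leaf. So (M) holds for all consistent regenerative compositions [15], and for the depth of a tagged leaf in all sampling consistent Markov branching trees. Theorems 1–3 apply to all of them.

As an example, the critical beta-splitting tree corresponds to $p_{n,k}=1/(a_n(n-k))$ for $1\le k<n$, with $a_n=\sum_{i<n}1/i$. Here $\mu$ is Lebesgue measure, $\mathtt m=\zeta(2)$ and $\mathtt s^2=2\zeta(3)$. Theorem 4 recovers the central limit theorem of Aldous and Pittel [1], with variance asymptotic to $\frac{2\zeta(3)}{3\zeta(2)^3}\log^3n$.

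## 3. Preliminaries

We write $\mathbb P_j$ for the law of the chain $X$ started from $j$, with absorption time $A$ and filtration $(\mathcal F_k)$. We put $T_i=\inf\{k:X(k)\le i\}$. Let $Q_j(u)$ be the lower $u$-quantile of $A_j$. By (M), the numbers $Q_j(u)$, $m_j$ and $\beta_j$ are non-decreasing in $j$.

### 3.1. Basic inequalities

The first lemma is a form of Lévy's maximal inequality.

**Lemma 1.** *Let $c_j=Q_j(u)$ with $u\in[1/3,2/3]$, and let $y>0$. Under $\mathbb P_j$, put $R_k=k+c(X(k))-c_j$ for $k\le A$.*

*(i) $\mathbb P_j(\max_k\pm R_k\ge y)\le3\,\mathbb P(\pm(A_j-c_j)\ge y)$.*

*(ii) If $\mathbb P(A_j\ge c_j+y)\le p$ for all $j\le n$, then $\mathbb P(A_j\ge c_j+l(y+1))\le(3p)^l$ for all $j\le n$ and $l\in\mathbb N$.*

*Proof.* We have $R_A=A-c_j$. After a stopping time $S\le A$, each of the events $\{R_A\ge R_S\}$ and $\{R_A\le R_S\}$ has conditional probability at least $1/3$. This gives (i).

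The process $R$ increases by at most $1$ at each step. Restarting it each time it has gained $y$, and using (i), gives (ii). ∎

The same restarting argument gives the following standard fact.

**Lemma 2.** *Let $B=\sum_{k<A}r(X(k))$ with $0\le r\le C$. If $\mathbb P_j(B\le R)\ge c$ for all $j\le n$, then $\mathbb P_j(B>l(R+C))\le(1-c)^l$ for all $j\le n$ and $l\in\mathbb N$.*

### 3.2. Steady centerings

Let $a_n\to\infty$, and let $(c_j)_{j\le n}$ be non-decreasing in $j$ and possibly dependent on $n$. We call these centerings *steady at scale $a_n$* if the variables $(A_j-c_j)/a_n$, for $j\le n$ and large $n$, form a tight family, and if for every $R$
$$\max\Big\{d\Big(\frac{A_i-c_i}{a_n},\frac{A_j-c_j}{a_n}\Big):\ i,j\le n,\ |c_i-c_j|\le Ra_n\Big\}\longrightarrow0 .$$

**Lemma 3.** *Let $(c_j)$ be steady at scale $a_n$, and take $\lambda=\rho/a_n$. If $\rho>0$ is small enough, then*
$$\limsup_{n\to\infty}\ \max_{j\le n}\ \mathbb Ee^{2\lambda(A_j-c_j)}<\infty.\tag{7}$$
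*Whenever (7) holds:*

*(i) the numbers $\beta_j-\lambda c_j$ are uniformly bounded, and their values at $i$ and $j$ differ by $o(1)$ uniformly when $|c_i-c_j|\le Ra_n$;*

*(ii) the centerings $(\beta_j/\lambda)$ are steady at scale $1/\lambda$.*

*Proof.* By tightness, $|Q_j(1/2)-c_j|\le Ca_n$, and Lemma 1(ii) applies with $p=1/6$ and $y=Ca_n$. This proves (7) for small $\rho$.

Under (7), the variables $e^{\lambda(A_j-c_j)}$ are uniformly integrable. By tightness their means $e^{\beta_j-\lambda c_j}$ are bounded away from $0$. Steadiness then gives (i), and (ii) follows from (i). ∎

### 3.3. Martingales associated with $X_n$

Since $m_j=1+\sum_kp_{j,k}m_k$ for $j\ge1$, we have $\mathbb E[D_k\mid\mathcal F_{k-1}]=1$ on $\{k\le A\}$. Thus
$$M_k=\sum_{i\le k\wedge A}(1-D_i)\tag{8}$$
is a square integrable martingale under $\mathbb P_n$, with final value $A-m_n$.

Next, suppose that $\beta_n<\infty$, and put $W_j=\lambda A_j-\beta_j$. Conditioning on the first step gives $\sum_kp_{j,k}x_{j,k}=1$ for $1\le j\le n$. For $1\le k\le A$, let
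$$\Delta_k=\log x_{X(k-1),X(k)},\qquad Y_k=\Delta_1+\dots+\Delta_k .$$
Then $\Delta_k\le\lambda$, and $Y_A$ has the law of $W_j$ under $\mathbb P_j$. Both $e^{Y_k}$ and $\sum_{i\le k}(e^{\Delta_i}-1)$, stopped at $A$, are martingales.

Finally, fix $\theta\in(0,1)$ and define $K_j$ and $r(j)$ by
$$e^{-K_j}=\mathbb Ee^{\theta W_j},\qquad e^{-r(j)}=\sum_kp_{j,k}x_{j,k}^\theta\quad(j\ge1),\qquad r(0)=0.$$
They are non-negative by Jensen's inequality, and $K_0=0$. Let $B_k=\sum_{i<k}r(X(i))$. Let $\tilde{\mathbb P}_j$ be the law of the chain with transition probabilities $p_{j,k}x_{j,k}^\theta e^{r(j)}$ for $j\ge1$. This chain is also absorbed at $0$, and
$$d\tilde{\mathbb P}_j=e^{\theta Y_A+B_A}\,d\mathbb P_j.\tag{9}$$
The density is a multiplicative martingale of the kind used in [17, Section 3.3]. By the Markov property, every stopping time $T\le A$ satisfies
$$e^{-K_j}=\tilde{\mathbb E}_j\big[e^{-B_T-K(X(T))}\big].\tag{10}$$

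## 4. Limit laws of absorption times

### 4.1. Infinitely divisible approximation

**Proposition 3.** *Let $\lambda=\lambda_n\to0$. Suppose that $\beta_n<\infty$ and that $(\beta_j/\lambda)$ is steady at scale $1/\lambda$. Then $\varepsilon_n\to0$ and, for every $\theta\in(0,1)$,*
$$\log\mathbb Ee^{\theta W_n}+\int\phi_\theta\,d\nu_n\longrightarrow0.\tag{11}$$
*If $W_n\Rightarrow W$ along a subsequence, then $W$ is infinitely divisible without positive jumps. Along this subsequence, $\nu_n$ converges weakly to the measure associated with $W$ by (3).*

*Proof.* Fix $\theta$. All estimates below are uniform in the starting point $j\le n$.

*Step 1: a priori bounds.* Tightness of the $W_j$ gives $K_j\le C$. By (10) with $T=1$, we get $r(j)\le K_j\le C$. Since $\sum_kp_{j,k}x_{j,k}=1$,
$$1-e^{-r(j)}=\sum_kp_{j,k}(1-x_{j,k})^2\phi_\theta(x_{j,k}).\tag{12}$$
Hence $cw_j\le r(j)\le Cw_j$.

By (10), $\tilde{\mathbb E}_je^{-B_A}\ge e^{-C}$. Lemma 2, applied to the tilted chain, gives $\tilde{\mathbb E}_jB_A\le C$. By (9),
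$$\mathbb P_j(B_A>R',\,Y_A\ge-R)\le e^{\theta R-R'} .$$
Together with tightness and Lemma 2, this shows that $B_A$ is uniformly integrable under the laws $\mathbb P_j$. Also by (9), every event $E$ satisfies
$$\mathbb P_j(E)\le\mathbb P(W_j<-R)+e^{\theta R}\,\tilde{\mathbb P}_j(E).\tag{13}$$
So convergence in $\tilde{\mathbb P}_j$-probability implies convergence in $\mathbb P_j$-probability.

For $R\ge1$, the tilted probability of a step with $\Delta<-R$ from state $i$ is at most $Ce^{-\theta R}w_i$. Summing along the trajectory gives
$$\tilde{\mathbb P}_j\big(\min_k\Delta_k<-R\big)\le Ce^{-\theta R}.\tag{14}$$

*Step 2: $K$ is almost monotone and has small jumps.* The variables $e^{\theta W_j}$ are bounded in $L^{1/\theta}$. By steadiness, $K_i-K_j\to0$ uniformly when $|\beta_i-\beta_j|\le R$. With (14), this gives
$$\max_k|K(X(k))-K(X(k-1))|\to0,\qquad K(X(T_i))-K_i\to0\tag{15}$$
in $\tilde{\mathbb P}_j$-probability, uniformly in $i\le j$. For the second statement, note that $\beta_i$ lies between the values of $\beta$ at the two ends of the step that crosses level $i$.

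We now use (10) three times.

- With $T=1$, it gives $\max_{j\le n}r(j)\to0$.
- With $T=T_i$, it gives $e^{-K_j}\le e^{-K_i}+o(1)$ for $i\le j$. Hence $\bar K_j=\max_{i\le j}K_i$ satisfies $\max_{j\le n}(\bar K_j-K_j)\to0$.
- Start in one of the sets $\{1\le l\le i:\beta_l\ge\beta_i-1\}$, and let $T$ be the exit time from this set. By (14), $K(X(T))-K_j\to0$ in $\tilde{\mathbb P}_j$-probability. So (10) gives $B_T\to0$ in $\tilde{\mathbb P}_j$-probability.

In the last case, (13) and uniform integrability give $\mathbb E_jB_T\to0$. Since $w\le Cr$, the Markov property at the entrance time of the set yields $\varepsilon_n\to0$.

*Step 3: $B_A$ is concentrated.* Under $\tilde{\mathbb P}_n$, put $F_k=e^{-B_k}e^{-\bar K(X(k))}$. This is a product of two monotone processes with values in $[0,1]$, so its total variation is at most $2$. By Step 2, its largest increment tends to $0$ in probability. Moreover, by (10),
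$$\tilde{\mathbb E}_n[F_A\mid\mathcal F_k]=e^{-B_k-K(X(k))}=F_k+o(1),$$
with a deterministic bound on the error. We use the energy identity of martingale theory (see [11]):
$$(F_A-F_0)^2=\sum_k(F_k-F_{k-1})\big[(F_k-F_{k-1})+2(F_A-F_k)\big].$$
Taking expectations, and conditioning the $k$th term on $\mathcal F_k$, we obtain
$$\tilde{\mathbb E}_n(F_A-F_0)^2\le2\,\tilde{\mathbb E}_n\max_k|F_k-F_{k-1}|+o(1)\longrightarrow0 .$$
Now $F_A=e^{-B_A}$ and $F_0=e^{-K_n}+o(1)$. So $B_A-K_n\to0$ in $\tilde{\mathbb P}_n$-probability. By Step 1 the same holds in $L^1(\mathbb P_n)$, and therefore
$$K_n=\sum_jU_{n,j}r(j)+o(1)=\sum_jU_{n,j}\big(1-e^{-r(j)}\big)+o(1).$$
By (12), this is (11).

*Step 4: limits.* By (11) the measures $\nu_n$ have bounded mass, and they are carried by $[0,e^\lambda]$. Suppose that $W_n\Rightarrow W$, and let $\nu$ be a weak limit point of $(\nu_n)$. Then $\nu$ is carried by $[0,1]$, and $\log\mathbb Ee^{\theta W}=-\int\phi_\theta\,d\nu$ for $0<\theta<1$.

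As $\theta\downarrow0$, $\phi_\theta$ converges boundedly on $[0,1]$ to $\mathbf 1_{\{0\}}$. Hence $\nu(\{0\})=0$. A Laplace transform on an interval determines a law, so $W$ has the law associated with $\nu$ by (3). This law in turn determines $\nu$. ∎

### 4.2. Identification of the limit

**Proof of Theorem 1.** Set $a_0=b_0=0$. Call $n$ a *record* if $a_n=\max_{j\le n}a_j$. There are infinitely many records.

Let $Q$ be the quantile function of $Z$, and let $u$ be a continuity point of $Q$. As $n\to\infty$ along records, uniformly in $j\le n$,
$$d\Big(\frac{A_j-b_j}{a_n},\frac{a_j}{a_n}Z\Big)\to0,\qquad Q_j(u)=b_j+a_jQ(u)+o(a_n).\tag{16}$$
For large $j$ this follows from (2). For bounded $j$, the quantities $A_j$, $a_j$ and $b_j$ are negligible compared with $a_n$.

*Case 1: the support is bounded below.* Translate $Z$ so that the infimum of its support is $0$, and let $n\to\infty$ along records. Let $u\downarrow0$ in (16), and use the monotonicity of $Q_j(u)$ in $j$. This gives $b_i\le b_j+o(a_n)$, uniformly in $i\le j\le n$. So the upward steps of $k+b(X_n(k))$ are $o(a_n)$.

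Fix $t>0$. Let $T$ be the first $k\le A_n$ with $k+b(X_n(k))\ge b_n+ta_n$, and set $T=\infty$ if there is none. If $T=\infty$, then $A_n<b_n+ta_n$. If $T<\infty$, then
$$\frac{A_n-b_n}{a_n}=t+o(1)+\frac{A_n-T-b(X_n(T))}{a_n}.$$
Let $R_t\in[0,1]$ be a subsequential limit in law of $\mathbf 1_{\{T<\infty\}}a(X_n(T))/a_n$, taken independent of $Z$. The Markov property and (16) give
$$(Z-t)_+\overset d=R_tZ,\qquad\mathbb P(R_t>0)\le\mathbb P(Z\ge t).\tag{17}$$
It follows that $\mathbb P(Z>t+s)\le\mathbb P(Z\ge t)\,\mathbb P(Z>s)$ for $s\ge0$. Choose $t$ which is not an atom of $Z$ and satisfies $0<\mathbb P(Z>t)<1$. Taking $s=0$ gives $\mathbb P(Z>0)=1$. Iterating the inequality shows that $Z$ has an exponential moment.

For integers $p\ge1$, (17) gives
$$\frac{1-\mathbb ER_t^p}t=\frac{\mathbb EZ^p-\mathbb E(Z-t)_+^p}{t\,\mathbb EZ^p}\ \xrightarrow[t\downarrow0]{}\ \frac{p\,\mathbb EZ^{p-1}}{\mathbb EZ^p}.$$
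The case $p=1$ shows that the measures $t^{-1}(1-x)\mathbb P(R_t\in dx)$ have a non-zero weak limit point $\mu$ on $[0,1]$ as $t\downarrow0$. With $\psi$ given by (1), the limit above equals $\psi(p)$. Therefore $\mathbb EZ^p=p!/\prod_{i\le p}\psi(i)$. These are the moments of $\int_0^\infty e^{-\xi_t}dt$ [9, Proposition 3.3], and they determine the law of $Z$.

*Case 2: the support is unbounded below.* Replace $b_j$ by $Q_j(u)$, where $u\in[1/3,2/3]$ is a continuity point of $Q$. This only translates $Z$, and it makes $(b_j)$ non-decreasing. By Lemma 1(i), the variables
$$\frac1{a_n}\max_{k\le A_n}\big|k+b(X_n(k))-b_n\big|\quad\text{and}\quad\frac1{a_n}\max_k\big(b(X_n(k-1))-b(X_n(k))\big)\tag{18}$$
form tight sequences.

Apply (16) at a record $l$, with a level at which the quantile $z$ of $Z$ is negative. By (M), $|z|(a_l-a_j)\le b_l-b_j+o(a_l)$ for $j\le l$. Here $|z|$ can be taken arbitrarily large. So for every $\varepsilon>0$ and all large records $l$,
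$$a_l-a_j\le\varepsilon\,(a_l+b_l-b_j)\qquad(j\le l).\tag{19}$$

We claim that $a_n\sim\max_{j\le n}a_j$. Let $l\le n$ attain this maximum, and suppose that $a_n/a_l\to c<1$ along a subsequence. By (18), $(b_l-b(X_n(T_l)))/a_l$ is tight. By (19), $a(X_n(T_l))/a_l\to1$ in probability. Let $\varphi$ be the characteristic function of $Z$. Conditioning $(A_n-b_n)/a_l$ on $\mathcal F_{T_l}$, we obtain $|\varphi(cv)|\le|\varphi(v)|$ for all $v$. Iterating gives $|\varphi|\equiv1$, which is impossible.

We may therefore assume that $(a_n)$ is non-decreasing, so that every index is a record. By (16) and (19), **the centerings $(b_j)$ are steady at scale $a_n$**. Lemma 3 and Proposition 3 now show that $Z$ is infinitely divisible without positive jumps.

It remains to prove that $Z$ is self-decomposable. By (18) and (19), the largest step of $a(X_n(\cdot))/a_n$ tends to $0$ in probability. With $\tau_n$ as in Proposition 2, it follows that
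$$\sup_{t\ge0}\big|a(X_n(\tau_n(t)))/a_n-e^{-t}\big|\to0\quad\text{in probability}.\tag{20}$$
Let $Z_n(t)=\big(\tau_n(t)+b(X_n(\tau_n(t)))-b_n\big)/a_n$ and $Z_n(\infty)=(A_n-b_n)/a_n$. By (16) and (20),
$$\mathbb E\big[e^{iv(Z_n(\infty)-Z_n(t))}\,\big|\,\mathcal F_{\tau_n(t)}\big]-\varphi(e^{-t}v)\to0\quad\text{in probability}.\tag{21}$$
The sequence $(Z_n(t))$ is tight by (18). Hence $\varphi(v)$ is the product of $\varphi(e^{-t}v)$ and a characteristic function, for every $t>0$. This is the definition of self-decomposability. ∎

**Proof of Proposition 2.** Keep the sequences chosen in Case 2. The function $\varphi$ has no zeros, since $Z$ is infinitely divisible. For $s<t$, (21) shows that the conditional characteristic function of $Z_n(t)-Z_n(s)$ given $\mathcal F_{\tau_n(s)}$ converges in probability to $\varphi(e^{-s}v)/\varphi(e^{-t}v)$. This is the characteristic function of $\int_s^te^{-y}d\eta_y$. In the same way, $Z_n(0)\to0$ in probability. So the finite-dimensional distributions converge.

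Since (20) is uniform in $t$, the same computation applies at bounded stopping times $S$ and $S+\delta$ of the filtration $(\mathcal F_{\tau_n(t)})$. The ratio $\varphi(e^{-S}v)/\varphi(e^{-S-\delta}v)$ tends to $1$ as $\delta\to0$, uniformly in $S$. Together with (18), this verifies Aldous' tightness criterion [6, Theorem 16.10]. ∎

### 4.3. Domains of attraction

**Proof of Theorem 2.** *Necessity.* The support of $Z$ is unbounded below, so we are in Case 2 above, and the quantile centerings $(b_j)$ are steady.

Let $Z'$ be the corresponding translate of $Z$. It has exponential moments of all positive orders, so we can choose $y>0$ with $6\,\mathbb P(Z'\ge y)<e^{-3(y+1)}$. By (16) and Lemma 1(ii), for large $n$,
$$\mathbb P\big(A_j-b_j\ge l(y+1)a_n\big)\le e^{-3l(y+1)}\qquad(j\le n,\ l\in\mathbb N).$$
Thus (7) holds with $\rho=1$. In particular $\beta_n-b_n/a_n\to\log\mathbb Ee^{Z'}$, and so $W_n\Rightarrow Z$. Lemma 3 and Proposition 3 give (4).

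*Sufficiency.* We show that (4) makes $(\beta_j/\lambda)$ steady. Work under $\mathbb P_n$, and put
$$V_j=Y_A-Y_{T_j},\qquad O_j=\beta_j-\beta(X(T_j))\ge0\qquad(j\le n).$$
Since $\nu(\{0\})=0$,
$$\limsup_n\mathbb P_n\big(\min_k\Delta_k<-R\big)\le\frac{\nu([0,e^{-R}])}{(1-e^{-R})^2}\ \xrightarrow[R\to\infty]{}\ 0.\tag{22}$$
On $\{\min_k\Delta_k\ge-R\}$, we have for $i\le j$
$$|Y_{T_i}-Y_{T_j}|\le\Big|\sum_{T_j<k\le T_i}(e^{\Delta_k}-1)\Big|+C_R\sum_{T_j<k\le T_i}(e^{\Delta_k}-1)^2 .$$
The first sum is a martingale increment. Its second moment and the mean of the second sum both equal $\sum_{i<l\le j}U_{n,l}w_l$. This is at most the total mass of $\nu_n$, so the $V_j$ form a tight family. It is at most $(R'+1)\varepsilon_n$ when $\beta_j-\beta_i\le R'$. So $V_i-V_j\to0$ in probability, uniformly over such pairs.

Next, on $\{\min_k\Delta_k\ge-R\}$, the step that crosses level $j$ starts from a state $l$ with $\beta_j\le\beta_l\le\beta_j+R+1$. The probability that some step from these states has $|\Delta|>\varepsilon$ is at most $C_{R,\varepsilon}\,\varepsilon_n$. With (22), this gives $O_j\to0$ in probability, uniformly in $j$.

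We now transfer these properties to every state $j\le n$, including states that $X_n$ never visits. We have $V_j-O_j=\lambda(A-T_j)-\beta_j$. By (M) and the Markov property, this variable is stochastically smaller than $W_j$. Also $\mathbb E_n[e^{V_j}\mid\mathcal F_{T_j}]=1$. In a monotone coupling, therefore,
$$\mathbb E\big|e^{W_j}-e^{V_j-O_j}\big|=1-\mathbb E_ne^{-O_j}\longrightarrow0$$
uniformly in $j\le n$. As the $V_j$ are tight, it follows that $\max_{j\le n}d(W_j,V_j)\to0$.

Thus $(\beta_j/\lambda)$ is steady. By Proposition 3 and $\nu_n\to\nu$, every limit point of the tight sequence $(W_n)$ has the law of $Z$. ∎

### 4.4. The normal case

**Proof of Theorem 3.** Work under $\mathbb P_n$. Write $\sigma=\sigma_n$, $D^*=\max_kD_k$ and $M^*=\max_k|M_k|$, with $M$ as in (8).

*Sufficiency.* By (5), $\mathbb E(D^*)^2=o(\sigma^2)$. Put $V_j=M_A-M_{T_j}$ and $O_j=m_j-m(X(T_j))$. Then $0\le O_j\le D^*$ and $\mathbb EV_j^2\le\sigma^2$. By (M), $V_j-O_j$ is stochastically smaller than $A_j-m_j$, and their means differ by $\mathbb EO_j$. So there is a coupling with
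$$\mathbb E|A_j-m_j-V_j|\le2\,\mathbb ED^*=o(\sigma).\tag{23}$$

Let $i\le j\le n$ with $m_j-m_i\le R\sigma$. Since each $D_k$ has conditional mean $1$,
$$\mathbb E[T_i-T_j]=\mathbb E\sum_{T_j<k\le T_i}D_k\le R\sigma+\mathbb ED^* .$$
Using $(D-1)^2\le1+\varepsilon\sigma D+D^2\mathbf 1_{\{D>\varepsilon\sigma\}}$ and (5), we get
$$\mathbb E(V_i-V_j)^2\le(1+\varepsilon\sigma)(R\sigma+\mathbb ED^*)+o(\sigma^2).$$
As $\varepsilon$ is arbitrary, the left side is $o(\sigma^2)$, uniformly in such $i,j$. With (23), this shows that $(m_j)$ is steady at scale $\sigma_n$.

Apply Lemma 3 with a small $\rho$. By part (i) of that lemma, for large $n$ a step with $|\Delta_k|>2\varepsilon$ must have $\lambda D_k>\varepsilon$. By (5), the expected number of such steps tends to $0$. So every limit point of $(\nu_n)$ is carried by $\{1\}$. By Proposition 3, every limit point of $M_A/\sigma$ is Gaussian, possibly degenerate.

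To identify the mean and variance, it suffices to show that $(M^*/\sigma)^2$ is uniformly integrable. We use a good-$\lambda$ inequality in the manner of [8]. By (23), $\mathbb E|A_j-m_j|\le2\sigma$ for all $j\le n$, when $n$ is large. Apply Doob's weak inequality after the first time that $|M|$ exceeds $y>1$. This gives
$$\mathbb P(M^*>3y)\le\mathbb P(D^*>y)+\frac{2\sigma}y\,\mathbb P(M^*>y).$$
Multiply by $18y$, integrate over $y>R\sigma$, and use $\mathbb E(M^*)^2\le4\sigma^2$. We obtain
$$\mathbb E\big((M^*)^2-9R^2\sigma^2\big)_+\le9\,\mathbb E(D^*)^2+144\,\sigma^2/R .$$
This proves uniform integrability.

*Necessity.* We are in Case 2 of Section 4.2, with $a_n=\sigma_n$. Hence $\max_{j\le n}\sigma_j\sim\sigma_n$. The quantile centerings used there satisfy $b_j=m_j+(z+o(1))\sigma_j$ for a constant $z$. So (16) and (19) show that $(m_j)$ is steady at scale $\sigma_n$.

By Lemma 3 and Proposition 3, $\nu_n$ converges to a multiple of $\delta_1$. Hence $\max_k|\Delta_k|\to0$ in probability, and Lemma 3(i) gives $D^*/\sigma\to0$ in probability.

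The variables $(M_A/\sigma)^2$ converge in law and their means equal that of the limit, so they are uniformly integrable. The same is true of $(M^*/\sigma)^2$, by Doob's $L^2$ inequality applied to the martingale closed by $M_A\mathbf 1_{\{|M_A|>R\sigma\}}$. Since $D^*\le1+2M^*$, we get $\mathbb E(D^*)^2=o(\sigma^2)$.

Finally, apply the Markov property after the first step with $D_k>\varepsilon\sigma$. For large $n$ such steps satisfy $D_k^2\le2(D_k-1)^2$, and so
$$\mathbb E\sum_kD_k^2\mathbf 1_{\{D_k>\varepsilon\sigma\}}\le\mathbb E(D^*)^2+2\,\mathbb P(D^*>\varepsilon\sigma)\max_{j\le n}\sigma_j^2=o(\sigma^2).\qquad∎$$

### 4.5. Proof of Proposition 1

*Family (I).* Let $\mu$ correspond to $\xi/2$ through (1), and put $c=1/(1+\mu([0,1]))$. For $0\le k<n$, define
$$\mathbb P(X_n(1)\le k)=c\Big(\frac1{n^3}+\frac1{n^2}\int_{[0,k/n]}\frac{\mu(dx)}{1-x}+\frac{\mu(\{1\})}n\mathbf 1_{\{k=n-1\}}\Big).$$
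This lies in $(0,1]$, is non-decreasing in $k$, and is non-increasing in $n$. The integral term moves the chain to $\lceil nx\rceil$, and $1-\lceil nx\rceil/n\le1-x$. By dominated convergence, (H) holds with $a_n=n^2/c$. The theorem of [17] gives $A_n/a_n\Rightarrow\int_0^\infty e^{-\xi_t}dt$.

*Family (II).* Let $Z$ have Gaussian variance $s^2$ and function $k$. Thus $\int_0^1yk(y)dy+\int_1^\infty k(y)y^{-1}dy<\infty$. Put $a_j=j^{1/10}$, and take independent variables $L_j\in\{0,\dots,j-1\}$ with
$$\mathbb P(L_j\ge l)=1\wedge\frac{k(l/a_j)+2s^2a_j^2\mathbf 1_{\{l=1\}}}{10\,j},\qquad1\le l<j .$$
Let the chain move from $j$ to $j-1-L_j$. For $l<j$ we have $(l+1)/a_{j+1}\ge l/a_j$. Hence $\mathbb P(L_{j+1}\ge l+1)\le\mathbb P(L_j\ge l)$, and the kernel is stochastically monotone.

Since $y^2k(y)$ is bounded near $0$, $\mathbb P(L_j\ge1)\le Cj^{-4/5}$. So the probability that $L_j\ge1$ and that $L_i\ge1$ for some $i\in[j-\sqrt j,j)$ is $O(j^{-11/10})$. Also
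$$\sum_j\mathbb P(L_j>\sqrt j)\le\sum_jk(j^{2/5})/j<\infty .$$
By the Borel–Cantelli lemma, only finitely many states $i$ with $L_i\ge1$ can be jumped over. Now $n-A_n$ is the sum of $L_j$ over the visited states. Therefore $n-A_n-\sum_{j\le n}L_j$ is almost surely bounded in $n$.

The array $(L_j/a_n)_{j\le n}$ is infinitesimal. Put $\bar\Pi(y)=\int_y^\infty k(z)z^{-1}dz$. Comparing sums with integrals gives, for $y>0$,
$$\sum_{j\le n}\mathbb P(L_j\ge ya_n)\to\bar\Pi(y).$$
In the same way, every limit point of $a_n^{-2}\sum_{j\le n}\mathbb E[L_j^2;L_j\le\varepsilon a_n]$ lies between $s^2$ and $s^2+C\int_0^{2\varepsilon}y\bar\Pi(y)dy$. Since $\mathbb P(L_j\ge1)\to0$, the same holds for the truncated variances. By the classical criterion for triangular arrays [23, Chapter 15], $-\sum_{j\le n}L_j/a_n$ converges in law to $Z$ after centering. This proves (i).

*Proof of (ii).* Let $Z$ be arbitrary, and let $Z_l$ be $Z$ truncated to $[-l,l]$. Put $n_1=1$, $\alpha_l=l\,n_l$ and $n_{l+1}=n_l+2l\alpha_l+1$. From $n_{l+1}$, let the chain jump to $n_l+\lfloor\alpha_l(l+Z_l)\rfloor$. From every other positive state, let it move down by $1$.

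For $n_{l+1}\le n<n_{l+2}$, the variable $A_n$ equals a constant plus $\alpha_lZ_l$, up to an error of at most $n_l+1=o(\alpha_l)$. So (2) holds with $a_n=\alpha_l$. ∎

## 5. The case $\gamma=0$

**Proof of Theorem 4.** By (H) and (6), $\xi$ is not killed, $\mathtt m$ and $\mathtt s^2$ are finite, and
$$a_j\,\mathbb EJ_j\to\mathtt m,\qquad a_j\,\mathbb EJ_j^2\to\mathtt s^2>0 .$$
Write $D^{(j)}=m_j-m(X_j(1))$, so that $D^{(j)}\ge0$ and $\mathbb ED^{(j)}=1$.

*Step 1: bounds on the increments of $m$.* Since $\xi$ has jumps, there is $c>0$ with $\mathbb P(X_j(1)\le(1-c)j)\ge c/a_j$ for all $j\ge1$. As $(a_j)$ is non-decreasing, the chain started from $j$ reaches $[0,(1-c)j]$ in mean time at most $a_j/c$. By (M), for $i\le j$,
$$m_j-m_i\le\mathbb E_jT_i\le Ca_j\big(1+\log(j/(i\vee1))\big).\tag{24}$$
Hence $D^{(j)}\le Ca_j(1+J_j)$. Using $\mathbb ED^{(j)}=1$ on $\{J_j\le1\}$, and (H) and (6) on $\{J_j>1\}$, we obtain
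$$\mathbb E(D^{(j)})^2\le Ca_j,\qquad\lim_{R\to\infty}\sup_j\ a_j^{-1}\,\mathbb E\big[(D^{(j)})^2;D^{(j)}>Ra_j\big]=0.\tag{25}$$

*Step 2: a renewal theorem.* We claim that, locally uniformly in $y\in\mathbb R$,
$$f_n(y):=\frac{m_n-m(\lfloor ne^{-y}\rfloor)}{a_n}\longrightarrow\frac y{\mathtt m}.\tag{26}$$
The argument follows Feller's proof of the renewal theorem [12, Chapter XI]. By (24) and Helly's theorem, along subsequences $f_n$ converges to a non-decreasing function $f$ at its continuity points. Moreover $f(y+z)-f(y)\le C(1+z)$ for $z\ge0$.

For $\theta>0$, put $G_j=\mathbb E(X_j(1)/j)^\theta$. By (H), $a_j(1-G_j)\to\psi(\theta)$. The uniform convergence theorem and Potter's bounds [7] give
$$\max_{1\le j\le n}\ (j/n)^\theta\,\big|a_n(1-G_j)-\psi(\theta)\big|\to0 .$$
So $u_k=\mathbb E(X_n(k)/n)^\theta$ satisfies $u_{k+1}=(1-\psi(\theta)/a_n)u_k+o(1/a_n)$, uniformly in $k$. It follows that $X_n(k)/n\Rightarrow e^{-\xi_1}$ when $k\sim a_n$.

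Start the chain from $\lfloor ne^{-y}\rfloor$, and consider the martingale (8) at time $\lfloor a_n\rfloor$, divided by $a_n$. It has mean $0$, and it is bounded in $L^2$ by (25). For almost every $y$, both $y$ and, almost surely, $y+\xi_1$ are continuity points of $f$. For such $y$, passing to the limit gives
$$\mathbb Ef(y+\xi_1)-f(y)=1 .$$
So for each $z$, the bounded function $y\mapsto f(y+z)-f(y)$ is almost everywhere harmonic for the non-arithmetic law of $\xi_1$. By the Choquet–Deny theorem it is almost everywhere constant. Hence $f$ is affine, with slope $1/\mathtt m$. Since $f_n$ is monotone and $f_n(0)=0$, this proves (26).

*Step 3: the variance.* On $\{J_j\le\delta\}$ we have $D^{(j)}\le a_jf_j(\delta)$ for large $j$. So this event contributes at most $a_jf_j(\delta)$ to $\mathbb E(D^{(j)})^2$. On $\{\delta<J_j\le R\}$ we use (26) and (H), and on $\{J_j>R\}$ we use (24) and (6). Letting $\delta\to0$ and $R\to\infty$, and using $a_j\to\infty$, we find
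$$\operatorname{Var}D^{(j)}\sim\mathtt s^2\mathtt m^{-2}a_j .$$
Put $F(n)=\sum_{1\le j\le n}a_j^2/j$. Uniformly for $e^{-R}j\le i<j$, we have $F(j)-F(i)\sim a_j^2\log(j/i)$. In all cases $F(j)-F(X_j(1))\le a_j^2(1+J_j)$. With (6), this gives
$$\mathbb E\big[F(j)-F(X_j(1))\big]\sim\mathtt m\,a_j .$$
Now sum both equivalences against $U_{n,j}$. The left sides sum to $\sigma_n^2$ and $F(n)$ respectively. Each fixed state contributes a bounded amount, because $U_{n,j}\le(1-p_{j,j})^{-1}$. Therefore
$$\sum_jU_{n,j}a_j\sim F(n)/\mathtt m,\qquad\sigma_n^2\sim\mathtt s^2\mathtt m^{-3}F(n).$$

*Step 4: the Lindeberg condition.* By slow variation, $F(n)/a_n^2\to\infty$. So $\sigma_n/a_n\to\infty$. By (25), the expectation in (5) is $o\big(\sum_jU_{n,j}a_j\big)=o(\sigma_n^2)$. Theorem 3 concludes the proof. ∎

## 6. Collisions in $\Lambda$-coalescents

**Proof of Corollary 1.** We check the hypotheses of Theorem 4, taking for $a_n$ the total collision rate with $n$ blocks. This rate is non-decreasing in $n$. By integration by parts and Potter's bounds,
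$$a_n=\int_0^1h(u)\,n(n-1)u(1-u)^{n-2}du\sim h(1/n).$$

Let $N_{n,x}$ be binomial with parameters $n$ and $1-x$. For $1\le k<n$,
$$a_np_{n,k}=\int\mathbb P(N_{n,x}+1=k)\,x^{-2}\Lambda(dx).\tag{27}$$
Slow variation of $h$ implies $\int x^{-1}\Lambda(dx)<\infty$. Also $\mathbb E(1-(N_{n,x}+1)/n)_+\le x$. As in [17, Section 6], the law of large numbers and dominated convergence give (H), where $\mu$ is the image of $x^{-1}\Lambda(dx)$ under $x\mapsto1-x$.

So $\xi$ has no drift, and its Lévy measure is the image of $x^{-2}\Lambda(dx)$ under $x\mapsto-\log(1-x)$. This gives the stated values of $\mathtt m$ and $\mathtt s^2$. The Lévy measure is infinite, so $\xi_1$ is non-degenerate and non-arithmetic.

It remains to prove (6). Put $J=\log(n/(N_{n,x}+1))$, and split the integral (27) at $x=1/8$.

For $x\le1/8$, we have $J\le\log n$ and
$$\mathbb P(J>1)\le2^nx^{n/2}\le8x\,2^{-n/2}.$$
So this range contributes $O(2^{-n/2}\log^2n)$ to (6).

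For $x>1/8$, use $\mathbb E[n(1-x)/(N_{n,x}+1)]\le1$. By Markov's inequality, $J$ is stochastically smaller than $|\log(1-x)|+\mathbf e$, where $\mathbf e$ is a standard exponential variable. On $(1/8,1]$ the measure $x^{-2}\Lambda(dx)$ is finite and integrates $\log^2(1-x)$. So the contribution of this range tends to $0$ as $R\to\infty$, uniformly in $n$. ∎
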